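\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Zn}{\mathbb{Z}^n}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\LD}{\lambda_{\Dir}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[The PDE for the rank one convex envelope]{An elementary proof of well-posedness of the PDE for the rank one convex envelope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Oberman and Ruan that the rank one convex envelope, and more generally a directional convex envelope, is the unique viscosity solution of an obstacle problem. The comparison principle is obtained by using a mollified subsolution as a test function. Convergence of the wide stencil finite difference scheme is also proved. The arguments rest on convexity in one variable and quote no theorem about viscosity solutions.
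\end{abstract}

\maketitle

\section{Introduction}
In this article, we give an elementary proof that the rank one convex envelope is characterized by a Partial Differential Equation (PDE). The result, Theorem~\ref{thm:PDE} below, is due to Oberman and Ruan \cite[\S 2.4]{OR}. We also reprove their convergence theorem for finite difference approximations \cite[\S 3.5]{OR}, which is Theorem~\ref{thm:convergence}. For the role of the envelope in vector variational problems, see \cite{Dac}.

The proof in \cite{OR} has three inputs. The first is the general comparison theorem of \cite{CIL}, which depends on doubling of variables and the theorem on sums, and through it on sup-convolution, Jensen's lemma and Aleksandrov's theorem. The second is the general Perron existence theorem. The third, stated there without proof, identifies subsolutions with directionally convex functions. For the scheme, Brouwer's theorem, a consistency estimate and the Barles--Souganidis theorem \cite{BS} are used as well.

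We prove the third input, for semicontinuous functions, and show that the general theorems are then unnecessary. Since the directions span the space, a bounded subsolution is continuous in the interior. Its mollifications therefore converge locally uniformly, and they remain directionally convex. After adding $\e|x|^2$, they can be inserted directly into the definition of a supersolution. This proves comparison. The envelope is continuous for the same reason, so one can check directly that it is a solution. The discrete solutions lie above the envelope, and their upper limit is a directionally convex function below the obstacle. This proves convergence.

The PDE for the usual convex envelope comes from \cite{Obe}, and the viscosity description of convexity from \cite{ALL}. The closest general theory is that of Harvey and Lawson. Their comparison theorem in \cite{HL09} uses sup-convolution and Slodkowski's largest eigenvalue theorem. The obstacle problem is treated in \cite[Theorem 2.1]{HLP}, where comparison comes from the theorem on sums. For sublinear operators, the proof of comparison in \cite[\S 2.3]{Bru} uses the results of Aleksandrov and Jensen. These works cover many more equations than we do.

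Each device used here is known; the contribution is to combine them into a complete proof which needs no second order differentiability theory. The cylinder argument in Lemma~\ref{lem:char} is that of \cite[Proposition 2.6]{HL09}, and its conclusion about convexity is a case of the restriction theorem \cite{HL14}. Lemma~\ref{lem:cont} is classical, see \cite{MP, Dac}. Smoothing the subsolutions of a convex equation is a familiar technique for Hamilton--Jacobi equations \cite{Lio} and in error estimates for Bellman equations \cite{Kry, BJ}. The local perturbation in Theorem~\ref{thm:PDE} is the bump construction from Perron's method \cite[\S 4]{CIL}. Discrete rank one convex envelopes were analyzed without a PDE in \cite{Dol, DW}, and the upper limit in Theorem~\ref{thm:convergence} is the one used in \cite{BS}.

\subsection{Directional convexity}
All functions are real valued. A \emph{direction set} is a symmetric set $\Dir\subset\Rn\setminus\{0\}$ which spans $\Rn$.

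\begin{definition}\label{def:convex}
A function on an open set $O\subset\Rn$ is \emph{$\Dir$-convex} if it is convex on every segment in $O$ parallel to a vector of $\Dir$. The \emph{$\Dir$-convex envelope} of $g:\Rn\to\R$ is
\begin{equation}\label{envelope}
g^\Dir(x)=\sup\{w(x)\mid w \text{ is $\Dir$-convex on $\Rn$, and } w\le g\}.
\end{equation}
\end{definition}

Taking all nonzero vectors gives convexity, and taking the rank one matrices in $\R^{N_1\times N_2}$ gives rank one convexity. The following facts are immediate from the case of one variable. Being $\Dir$-convex is a local property. It is preserved by pointwise suprema which are finite everywhere and, for continuous functions, by mollification with a nonnegative kernel. A $C^2$ function is $\Dir$-convex exactly when its second derivatives in the directions of $\Dir$ are nonnegative.

\begin{lemma}\label{lem:cont}
A locally bounded $\Dir$-convex function $u$ is continuous.
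\end{lemma}

\begin{proof}
Use coordinates with respect to a basis contained in $\Dir$. Suppose $|u|\le M$ on a closed coordinate cube of side $4r$. A convex function on $[-2r,2r]$ with values in $[-M,M]$ is $2M/r$-Lipschitz on $[-r,r]$. Changing one coordinate at a time, we get $|u(x)-u(y)|\le (2M/r)\sum_i|x_i-y_i|$ on the concentric cube of side $2r$.
\end{proof}

\begin{remark}
In \cite{OR} the functions $w$ in \eqref{envelope} are required to be continuous. The envelope is the same, since $g^\Dir$ will itself be continuous. Also, the convexity inequality is written there for endpoints with $x-y\in\Dir$. This agrees with Definition~\ref{def:convex} when $\Dir$ is a cone, as in the two examples. In general it has to be read with the cone generated by $\Dir$, because the PDE does not see the lengths of the vectors.
\end{remark}

\section{The PDE for the directional convex envelope}
In this section we identify the subsolutions, deduce the comparison principle, and verify that the envelope is a solution.

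\subsection{The obstacle problem}
Let $\Omega\subset\Rn$ be bounded and open, and let $g:\Rn\to\R$ be continuous. For a symmetric matrix $M$, put
\[
\LD(M)=\inf_{d\in\Dir}\frac{d^\intercal Md}{|d|^2}.
\]
This function is $1$-Lipschitz in the operator norm, and $\LD(M+cI)=\LD(M)+c$. The problem is
\begin{align}
\max\{u-g,\,-\LD(D^2u)\}&=0 \quad\text{in }\Omega, \label{obstacle}\tag{DCE}\\
u&=g \quad\text{on }\partial\Omega. \label{BC}\tag{D}
\end{align}
For existence, we assume that there is a continuous $\Dir$-convex $g_0:\Rn\to\R$ with
\begin{equation}\label{A}\tag{A}
g_0\le g \ \text{ on }\Rn, \qquad g_0=g \ \text{ on }\partial\Omega.
\end{equation}

\begin{remark}\label{rem:cube}
In \cite{OR}, $\Omega$ lies in a closed cube $Q$, with $g\ge g_0$ in $\Omega$ and $g=g_0$ on $Q\setminus\Omega$. This implies \eqref{A} provided that $g\ge g_0$ outside $Q$, which is used implicitly in their proof. If that proviso is dropped, Theorem~\ref{thm:PDE} applies to $\max(g,g_0)$, which equals $g$ on $Q$, so existence, uniqueness and continuity still hold. However, the solution need not then be the envelope of $g$ over all of $\Rn$. For $\Omega=(0,1)$, $Q=[0,1]$, $g_0=0$ and $g=-\min\{1,\operatorname{dist}(\cdot,Q)\}$, the solution is $0$ and the envelope is $-1$.
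\end{remark}

\subsection{Viscosity solutions and directional convexity}
\begin{definition}\label{def:visc}
An upper semicontinuous function $u$ on $\bar\Omega$ is a \emph{subsolution} of \eqref{obstacle} if, whenever $\phi$ is $C^2$ near $x\in\Omega$ and $u-\phi$ has a local maximum at $x$,
\[
u(x)\le g(x)\quad\text{and}\quad \LD(D^2\phi(x))\ge0 .
\]
A lower semicontinuous function $v$ on $\bar\Omega$ is a \emph{supersolution} if, whenever $\phi$ is $C^2$ near $x\in\Omega$ and $v-\phi$ has a local minimum at $x$,
\begin{equation}\label{super}
v(x)\ge g(x)\quad\text{or}\quad \LD(D^2\phi(x))\le0 .
\end{equation}
A \emph{viscosity solution} has both properties.
\end{definition}

\begin{lemma}\label{lem:char}
An upper semicontinuous function $u$ on $\bar\Omega$ is a subsolution if and only if $u$ is $\Dir$-convex in $\Omega$ and $u\le g$ in $\Omega$.
\end{lemma}

\begin{proof}
If $u$ is $\Dir$-convex and $u-\phi$ has a local maximum at $x$, then for $d\in\Dir$ and small $t$,
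\[
\phi(x+td)-2\phi(x)+\phi(x-td)\ge u(x+td)-2u(x)+u(x-td)\ge0.
\]
Hence $\LD(D^2\phi(x))\ge0$, which proves sufficiency.

Now let $u$ be a subsolution. Given $x\in\Omega$, let $x_k$ maximize $u(y)-k|y-x|^2$ over $\bar\Omega$. Since $u$ is bounded above, $x_k\to x$. For large $k$ we have $u(x)\le u(x_k)\le g(x_k)$, and so $u(x)\le g(x)$.

Suppose $u$ is not $\Dir$-convex. Then, in suitable Euclidean coordinates $(t,y)\in\R\times\R^{n-1}$, there is a segment $[a,b]\times\{0\}\subset\Omega$, parallel to a vector of $\Dir$, such that $u(\cdot,0)$ exceeds its chord $\ell$ at some $c\in(a,b)$. Put
\[
q(t)=\ell(t)+\e(t-a)(b-t),
\]
with $\e>0$ so small that $m=u(c,0)-q(c)>0$. The upper semicontinuous function $u-q$ vanishes at $(a,0)$ and $(b,0)$. So for small $r>0$ it is less than $m$ on both ends of the cylinder $Z=[a,b]\times\{|y|\le r\}\subset\Omega$. For large $L$, the function $\phi=q(t)+L|y|^2$ then satisfies $u-\phi<m$ on all of $\partial Z$, while $u-\phi=m$ at $(c,0)$. Thus $u-\phi$ has a maximum in the interior of $Z$. But $\LD(D^2\phi)\le\phi_{tt}=-2\e<0$, a contradiction.
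\end{proof}

\subsection{Comparison principle by mollification}
\begin{theorem}[Comparison Principle]\label{thm:comp}
Let $u$ be a subsolution and $v$ a supersolution of \eqref{obstacle}. If $u\le v$ on $\partial\Omega$, then $u\le v$ in $\Omega$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:char}, $u$ is $\Dir$-convex and $u\le g$ in $\Omega$. Replace $u$ by $\max(u,c)$, where the constant $c$ is a lower bound for both $v$ and $g$ on $\bar\Omega$. This preserves the hypotheses and makes $u$ bounded. By Lemma~\ref{lem:cont}, $u$ is now continuous in $\Omega$.

Suppose $m=\max_{\bar\Omega}(u-v)>0$. Since $u-v$ is upper semicontinuous, its maximizers form a compact subset of $\Omega$. Choose an open neighbourhood $V$ of this set with $\bar V\subset\Omega$, and then $\delta>0$ with
\[
m-2\delta>\max\Bigl\{0,\ \max_{\partial V}(u-v)\Bigr\}.
\]
Mollifying $u$ and adding $\e|x|^2$, with $\e>0$ small, gives a smooth function $\phi$ such that
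\[
|\phi-u|\le\delta \quad\text{and}\quad \LD(D^2\phi)\ge2\e>0 \qquad\text{on }\bar V.
\]
Let $x$ minimize $v-\phi$ over $\bar V$. Then $u(x)-v(x)\ge m-2\delta$. By the choice of $\delta$, we have $x\in V$ and $v(x)<u(x)\le g(x)$. So both alternatives in \eqref{super} fail, a contradiction.
\end{proof}

\subsection{Existence of solutions}
\begin{theorem}\label{thm:PDE}
Assume \eqref{A}. Then $g^\Dir$ is continuous on $\Rn$, equals $g$ on $\partial\Omega$, and its restriction to $\bar\Omega$ is the unique viscosity solution of \eqref{obstacle}, \eqref{BC}.
\end{theorem}

\begin{proof}
Write $U=g^\Dir$. By \eqref{A}, $g_0\le U\le g$, so $U$ is locally bounded and satisfies \eqref{BC}. As a supremum of $\Dir$-convex functions, $U$ is $\Dir$-convex. It is therefore continuous by Lemma~\ref{lem:cont}, and a subsolution by Lemma~\ref{lem:char}.

Suppose $U$ violates \eqref{super} for some $x$ and $\phi$, normalized so that $\phi(x)=U(x)$. On a small closed ball $B$ with centre $x$ and radius $r$, we then have $\phi\le U$, $\phi<g$ and $\LD(D^2\phi)>0$. For small $\e>0$, the two strict inequalities also hold on $B$ for
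\[
\psi(y)=\phi(y)+\e\bigl(r^2/2-|y-x|^2\bigr).
\]
Set $w=\max(U,\psi)$ in $B$, and $w=U$ elsewhere. Since $\psi<U$ on $\partial B$, we have $w=U$ near $\partial B$. Thus $w$ is $\Dir$-convex near every point, hence on $\Rn$, and $w\le g$. But $w(x)>U(x)$, contrary to \eqref{envelope}. So $U$ is a supersolution.

Uniqueness follows from Theorem~\ref{thm:comp}.
\end{proof}

\section{The finite difference method}
In this section we show that the scheme of \cite{OR} has a unique solution, and that the solutions converge to the envelope.

\subsection{The wide stencil scheme}
Assume \eqref{A}, and that $g=g_0$ outside $\Omega$. A \emph{stencil} is a finite, nonempty, symmetric set $S\subset\Zn\setminus\{0\}$, each element of which is parallel to a vector of $\Dir$. For $h>0$ and $u:h\Zn\to\R$, define
\begin{gather*}
D^h_{vv}u(x)=\frac{u(x+hv)-2u(x)+u(x-hv)}{h^2|v|^2},\\
F^{S,h}[u](x)=
\begin{cases}
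\max\bigl\{u(x)-g(x),\ -\min_{v\in S}D^h_{vv}u(x)\bigr\}, & x\in\Omega,\\
u(x)-g(x), & x\notin\Omega.
\end{cases}
\end{gather*}
The scheme is the equation $F^{S,h}[u]=0$ on $h\Zn$.

\begin{remark}
The scheme in \cite{OR} is posed on $Q\cap h\Zn$, with $Q$ as in Remark~\ref{rem:cube}, and the stencils centred in $\Omega$ stay in $Q$. Replacing $g$ by $g_0$ outside $Q$ does not alter that scheme. By Theorem~\ref{thm:PDE}, it does not alter $g^\Dir$ on $Q$ either. So our setting includes theirs.
\end{remark}

\subsection{Discrete comparison and existence}
\begin{lemma}\label{lem:dcomp}
If $F^{S,h}[u]\le F^{S,h}[w]$ on $h\Zn$, then $u\le w$.
\end{lemma}

\begin{proof}
Outside $\Omega$ we have $u\le w$. If the claim fails, $u-w$ has a positive maximum, attained only in the finite set $\Omega\cap h\Zn$. Let $x$ be a maximizer of largest Euclidean norm. Since $F^{S,h}[w](x)\ge u(x)-g(x)>w(x)-g(x)$, there is $v\in S$ with
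\[
-D^h_{vv}w(x)=F^{S,h}[w](x)\ge F^{S,h}[u](x)\ge -D^h_{vv}u(x).
\]
So $D^h_{vv}(u-w)(x)\ge0$, and both points $x\pm hv$ are maximizers. One of them has larger norm than $x$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:dexist}
The scheme has a unique solution $u$. On all of $h\Zn$, it satisfies $g^\Dir\le u\le g$ and $D^h_{vv}u\ge0$ for every $v\in S$.
\end{lemma}

\begin{proof}
Consider the class of grid functions $w\le g$ with $D^h_{vv}w\ge0$ on $h\Zn$ for all $v\in S$. It contains the restriction of $g^\Dir$, and it contains its own pointwise supremum $u$. Thus $g_0\le g^\Dir\le u\le g$. In particular, $u=g$ outside $\Omega$, and $F^{S,h}[u]\le0$. If $F^{S,h}[u](x)<0$ at some $x\in\Omega$, raise $u(x)$ slightly. The finitely many strict inequalities at $x$ persist, and second differences centred elsewhere do not decrease. This contradicts the maximality of $u$. Uniqueness follows from Lemma~\ref{lem:dcomp}.
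\end{proof}

\subsection{Convergence}
\begin{theorem}\label{thm:convergence}
Let $u_k$ solve the scheme with spacing $h_k\to0$ and stencil $S_k$. Suppose that for every $d\in\Dir$ there are $v_k\in S_k$ with
\begin{equation}\label{resolve}
v_k/|v_k|\to d/|d|,\qquad h_k|v_k|\to0.
\end{equation}
Then $\max_{h_k\Zn}|u_k-g^\Dir|\to0$.
\end{theorem}

\begin{proof}
For $x\in\Rn$, define
\[
\bar u(x)=\sup\Bigl\{\limsup_{k\to\infty}u_k(x_k)\Bigm| x_k\in h_k\Zn,\ x_k\to x\Bigr\}.
\]
By Lemma~\ref{lem:dexist}, the $u_k$ are locally uniformly bounded and $g_0\le\bar u\le g$. Fix $d\in\Dir$, numbers $a,b>0$, and grid points $x_k\to x$. Put $e=d/|d|$ and $z_k=h_kv_k$, and let $a_k=\lceil a/|z_k|\rceil$, $b_k=\lceil b/|z_k|\rceil$. By \eqref{resolve}, $a_kz_k\to ae$ and $b_kz_k\to be$. The sequence $j\mapsto u_k(x_k+jz_k)$ is convex by Lemma~\ref{lem:dexist}, so
\[
u_k(x_k)\le\frac{b_k}{a_k+b_k}\,u_k(x_k-a_kz_k)+\frac{a_k}{a_k+b_k}\,u_k(x_k+b_kz_k).
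\]
Taking the upper limit, and then the supremum over the sequences $x_k$, gives
\[
\bar u(x)\le\frac{b}{a+b}\,\bar u(x-ae)+\frac{a}{a+b}\,\bar u(x+be).
\]
So $\bar u$ is $\Dir$-convex, and $\bar u\le g^\Dir$ by \eqref{envelope}.

The error $u_k-g^\Dir$ is nonnegative and vanishes outside $\Omega$. If it did not tend to zero uniformly, there would be $\e>0$ and, along a subsequence, grid points $x_k\to x\in\bar\Omega$ with $u_k(x_k)\ge g^\Dir(x_k)+\e$. Since $g^\Dir$ is continuous, this would give $\bar u(x)\ge g^\Dir(x)+\e$, which is impossible.
\end{proof}

Since $g^\Dir$ is uniformly continuous on bounded sets, the piecewise linear interpolants of the $u_k$ also converge uniformly on $\bar\Omega$.

\begin{remark}
The theorem in \cite{OR} is phrased using the directional resolution $d\theta$, the supremum over $d\in\Dir$ of the angle from $d$ to the nearest stencil direction. Its proof uses a consistency error $O((Wh)^2+d\theta)$, where $W=\max_{v\in S}\|v\|_\infty$. Condition \eqref{resolve} holds whenever $Wh\to0$ and $d\theta\to0$.

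If the stencils are drawn from an increasing sequence, as the convex and rank one stencils of \cite{OR} are, then $h\to0$ and $d\theta\to0$ suffice. Indeed, given $\eta>0$, the first member of the sequence with resolution below $\eta$ is contained in $S_k$ for all large $k$. It supplies a fixed vector within angle $\eta$ of $d$, and letting $\eta\to0$ slowly gives \eqref{resolve}.
\end{remark}

\section{Conclusions}
We recovered the comparison principle, the characterization of the envelope, and the convergence of the scheme from convexity along lines. The argument uses two special features of the equation: its subsolutions can be averaged, and the spanning condition on $\Dir$ makes them continuous. It does not replace the general theory for equations without these features.

\begin{thebibliography}{HLP14}

\bibitem[ALL97]{ALL}
O.~Alvarez, J.-M. Lasry, and P.-L. Lions.
Convex viscosity solutions and state constraints.
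{\em J. Math. Pures Appl.}, 76(3):265--288, 1997.

\bibitem[BJ02]{BJ}
G.~Barles and E.~R. Jakobsen.
On the convergence rate of approximation schemes for Hamilton--Jacobi--Bellman equations.
{\em M2AN Math. Model. Numer. Anal.}, 36(1):33--54, 2002.

\bibitem[Bru18]{Bru}
K.~K. Brustad.
Sublinear elliptic operators.
arXiv:1802.04297, 2018.

\bibitem[BS91]{BS}
G.~Barles and P.~E. Souganidis.
Convergence of approximation schemes for fully nonlinear second order equations.
{\em Asymptotic Anal.}, 4(3):271--283, 1991.

\bibitem[CIL92]{CIL}
M.~G. Crandall, H.~Ishii, and P.-L. Lions.
User's guide to viscosity solutions of second order partial differential equations.
{\em Bull. Amer. Math. Soc. (N.S.)}, 27(1):1--67, 1992.

\bibitem[Dac08]{Dac}
B.~Dacorogna.
{\em Direct methods in the calculus of variations}.
Springer, second edition, 2008.

\bibitem[Dol99]{Dol}
G.~Dolzmann.
Numerical computation of rank-one convex envelopes.
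{\em SIAM J. Numer. Anal.}, 36(5):1621--1635, 1999.

\bibitem[DW00]{DW}
G.~Dolzmann and N.~J. Walkington.
Estimates for numerical approximations of rank one convex envelopes.
{\em Numer. Math.}, 85(4):647--663, 2000.

\bibitem[HL09]{HL09}
F.~R. Harvey and H.~B. Lawson, Jr.
Dirichlet duality and the nonlinear Dirichlet problem.
{\em Comm. Pure Appl. Math.}, 62:396--443, 2009. arXiv:0710.3991.

\bibitem[HL11]{HL14}
F.~R. Harvey and H.~B. Lawson, Jr.
The restriction theorem for fully nonlinear subequations.
arXiv:1101.4850, 2011.

\bibitem[HLP14]{HLP}
F.~R. Harvey, H.~B. Lawson, Jr., and S.~Pli\'s.
Smooth approximation of plurisubharmonic functions on almost complex manifolds.
arXiv:1411.7137, 2014.

\bibitem[Kry00]{Kry}
N.~V. Krylov.
On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients.
{\em Probab. Theory Related Fields}, 117(1):1--16, 2000.

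\bibitem[Lio82]{Lio}
P.-L. Lions.
{\em Generalized solutions of Hamilton--Jacobi equations}.
Pitman, 1982.

\bibitem[MP98]{MP}
J.~Matou\v{s}ek and P.~Plech\'a\v{c}.
On functional separately convex hulls.
{\em Discrete Comput. Geom.}, 19(1):105--130, 1998.

\bibitem[Obe07]{Obe}
A.~M. Oberman.
The convex envelope is the solution of a nonlinear obstacle problem.
{\em Proc. Amer. Math. Soc.}, 135(6):1689--1694, 2007.

\bibitem[OR16]{OR}
A.~M. Oberman and Y.~Ruan.
A partial differential equation for the rank one convex envelope.
arXiv:1605.03155, 2016.

\end{thebibliography}
\end{document}
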